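\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\p}[1]{{\mathcal P}_{#1}}
\newcommand{\A}[2]{{\mathcal A}_{{#1},{#2}}}
\newcommand{\lk}{\operatorname{lk}}

\title{On the commutativity of Morse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the monoid of long Morse knots is not commutative, and that
long and compact Morse knots have different theories. This answers two
questions left open by Mostovoy and Stanford. The monoid has an
automorphism $\rho$, which moves the point at infinity along the knot, and
$l\# k=k\#\rho^a(l)$ whenever $k$ has $a$ maxima. Consequently, Morse
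knots with $a$ and $b$ maxima commute if $a+1$ and $b+1$ are coprime, or if
one of $a,b$ is at most $1$. For all odd $a,b\geqslant 3$ we construct
Morse knots that do not commute. The two sums are told apart by the sign of
a determinant.

\medskip

\noindent {\em Keywords}: Morse knots, plats, connected sum, Vassiliev
invariants.
\end{abstract}

\maketitle

\section*{Introduction}
Two knots tied on a rope can change places. The usual demonstration takes
no notice of which way is up, and it breaks down for Morse knots, whose
deformations may neither create nor cancel critical points of the height.
Here we show that the statement itself breaks down as well.

Birman \cite{Birman} and Montesinos \cite{Montesinos} discovered, in the
language of plats, that a Morse knot is not determined by its isotopy class
and its number of maxima. Mostovoy and Stanford \cite{MS} studied the
monoid $\M$ of long Morse knots and its Vassiliev invariants. They proved
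that $k\# l$ and $l\# k$ become equal once a ``hump'' is added to each, and
asked whether $\M$ is commutative. Their computer search among chord
diagrams with two maxima found no counterexample. They also left open
whether long and compact Morse knots give the same theory.

The two questions turn out to be closely related, and both have negative
answers. A compact Morse knot can be opened into a long one along any of
its ascending arcs. Passing from one such arc to the next defines an
automorphism $\rho$ of $\M$. One knot can be carried through another
without creating critical points, but it comes out changed by a power of
$\rho$ (Theorem~\ref{thm:law}). This change cannot always be undone
(Theorem~\ref{thm:main}). It follows, too, that the connected sum of two
oriented bridge decompositions depends on the points at which it is
performed.

The first section translates Morse knots into plats and defines $\rho$.
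Section 2 contains the commutation law. In section 3 we attach a
determinant to a Morse knot with enough colourings. The idea of
distinguishing generating systems by a determinant is an old one: it
underlies Birman's examples and was developed by Lustig and Moriah
\cite{LM}. Usually the sign of such a determinant has to be discarded. Here
it can be kept, since the maxima of a long knot are ordered. The examples
are constructed in section 4. In section 5 we turn to chord diagrams and
see that the search in \cite{MS} could not have succeeded in any degree.

We do not settle the case where the greatest common divisor of $a+1$ and
$b+1$ is odd and greater than $1$, nor whether Vassiliev invariants detect
our examples. Nothing here resolves the larger question of whether
Vassiliev invariants of ordinary knots detect orientation; for that problem
see \cite{Kuperberg}.

\section{Morse knots and plats}
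We keep the conventions of \cite{MS}. Long knots are directed downwards at
both ends, $\M_n$ is the set of Morse equivalence classes of long knots
with $n$ maxima, and in $k\# l$ the knot $k$ lies above $l$.

Every element of $\M_n$ is the short-circuit closure of a pure braid in
$\p{2n+1}$: the strands $(2,3),\dots,(2n,2n+1)$ are joined by caps, the
strands $(1,2),\dots,(2n-1,2n)$ by cups, and the two remaining ends go to
infinity. By \cite{MS2} (see also \cite[Theorem 2]{MS}) this identifies
$\M_n$ with $H^T_n\backslash\p{2n+1}/H^B_n$. The group $H^T_n$ is generated
by braids that twist a cap or carry a cap around another strand, and
$H^B_n$ is the corresponding group for the cups.

\subsection{Pointed plats.}
By a {\em plat} with $n+1$ bridges we mean an oriented knot in $S^3$
together with a sphere that divides $S^3$ into an upper and a lower ball,
each meeting the knot in a trivial tangle of $n+1$ arcs. Plats are
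considered up to homeomorphisms that preserve each ball and the
orientations of $S^3$ and of the knot. The knot crosses the sphere at
$2n+2$ points, alternately upwards and downwards. A plat is {\em pointed}
if one of the upward crossings is chosen. We then number the crossings by
$\Z/(2n+2)$ along the knot, giving the chosen one the number $0$.

The closure of a pure braid becomes a pointed plat in
$S^3=\R^3\cup\infty$ if we take a horizontal plane through the braid as the
sphere and $\infty$ as the chosen point. The $i$th strand then gives the
point numbered $i$. The following is the pointed version of Birman's
description of compact plats \cite{Birman}.

\begin{lemma}\label{lemma:plats}
This construction is a bijection between $\M_n$ and the set of pointed
plats with $n+1$ bridges.
\end{lemma}
\begin{proof}
A pointed plat is obtained by gluing the standard upper tangle to the
standard lower tangle by a homeomorphism of the sphere that fixes the
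numbered points. The group of isotopy classes of such homeomorphisms is
$\p{2n+1}$ modulo the full twist. So pointed plats correspond to the double
cosets $G^T\backslash\p{2n+1}/G^B$, where $G^T$ and $G^B$ consist of the
braids whose mapping classes extend over the upper and the lower tangle
respectively. Clearly $H^T_n\subset G^T$ and $H^B_n\subset G^B$. By
symmetry, it remains to check that multiplication by $G^T$ preserves the
Morse class of the closure.

Project the standard upper arcs to the horizontal plane. Their shadows are
$n$ segments and a ray from the first strand to infinity. The group $G^T$
is generated by the full twist, the twists of single upper arcs, and the
standard motions that carry one upper arc around one or both feet of
another \cite{Hilden,Tawn}. Each of these is a product of Dehn twists along
curves that meet the union of the shadows at most once.

Such a curve bounds a disc in the plane which contains the shadows of
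several caps and at most one further strand. Make these caps lower than all
the others and rotate them together, about that strand if there is one.
This Morse deformation undoes the Dehn twist.
\end{proof}

\subsection{Moving the point at infinity.}
Define $\rho:\M_n\to\M_n$ by keeping the plat and choosing the point $2$
instead of the point $0$. Then $\rho^{n+1}$ is the identity on $\M_n$, and
$\rho(k)$ is isotopic to $k$.

Plats without a chosen point are the same as compact oriented Morse knots
\cite{Birman}. Thus compact Morse knots with $n+1$ maxima are the orbits of
$\rho$ on $\M_n$, and the long and the compact theories agree if and only
if $\rho$ is the identity.

\begin{lemma}\label{lemma:m1}
The map $\rho$ is the identity on $\M_1$.
\end{lemma}
\begin{proof}
The sphere with four marked points has an orientation-preserving involution
which exchanges $0$ with $2$ and $1$ with $3$, and fixes the isotopy class
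of every essential simple closed curve. A trivial tangle of two arcs is
determined by the curve that bounds a disc between the arcs. Hence the
involution extends over both balls of the plat. It adds $2$ to the number
of each point, so it preserves the orientation of the knot.
\end{proof}

\section{The commutation law}
\begin{theorem}\label{thm:law}
For all $k\in\M_a$ and $l\in\M_b$
\[\begin{array}{rl}
{\rm (a)} & \rho(k\# l)=\rho(k)\#\rho(l);\\[2pt]
{\rm (b)} & l\# k=k\#\rho^a(l).
\end{array}\]
\end{theorem}

For the proof we use the familiar connected sum of bridge decompositions;
see, for instance, \cite[Section 5]{Lee}. Let $u$ be a numbered point of the
plat of $k$, and let $v$ be a numbered point of the plat of $l$, of the
opposite parity. Remove small balls about $u$ and $v$ and glue the boundary
spheres, matching the upper hemispheres and the ends of the knots. The
result is a plat $S(u,v)$. In the order along the knot, its points are
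\[u+1,\dots,u+2a+1\ \text{ of } k,\qquad v+1,\dots,v+2b+1\ \text{ of } l.\]
We say that they occupy the {\em positions} $1,\dots,2a+2b+2$, counted
modulo $2a+2b+2$. For $m\equiv u\pmod 2$ denote by $S(u,v;m)$ this plat
with the point in position $m$ chosen.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Present $k\# l$ by a braid of $k$ on the strands $1,\dots,2a+1$, followed
below by a braid of $l$ on the strands $2a+1,\dots,2a+2b+1$. Take the
horizontal plane between the two braids, with the cups of $k$ just below it
and the caps of $l$ just above it.

This plat splits as a sum in two ways. Consider a ball that contains the
braid, the caps and the cups of $k$, and meets the plane in a disc around
the first $2a+1$ strands. Replacing its contents by a vertical segment
gives $l$, and the segment lies on the first strand of $l$. Using the
corresponding ball around $l$ instead, we get $k$, with the segment on its
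last strand. Therefore
\begin{equation}\label{eq:two}
k\# l=S(0,1;0)=S(-1,0;1).
\end{equation}

We claim that, for all admissible $u$, $v$ and $m$,
\begin{equation}\label{eq:slide}
S(u,v;m)=S(u+1,v+1;m-1).
\end{equation}
If $u=2i-1$ and $v=2j$, apply (\ref{eq:two}) to $\rho^i(k)$ and
$\rho^j(l)$. We get a homeomorphism from $S(u,v)$ to $S(u+1,v+1)$ that
takes position $1$ to position $0$. It preserves the order along the knot,
so it lowers every position by one. If $u$ is even and $v$ is odd, exchange
the roles of $k$ and $l$. This only shifts the numbering of the positions
by the constant $2a+1$, so (\ref{eq:slide}) holds again.

Now (a) follows from
\[\rho(k\# l)=S(0,1;2)=S(2,3;0)=\rho(k)\#\rho(l).\]
For (b), use the first equality of (\ref{eq:two}) with $k$ and $l$
exchanged. It says that $l\# k$ is the sum at the point $1$ of $k$ and the
point $0$ of $l$, and that the chosen point is the point $0$ of $k$. That
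point is in position $2a+1$. Applying (\ref{eq:slide}) $2a+1$ times, we
find
\[l\# k=S(1,0;2a+1)=S(0,2a+1;0)=k\#\rho^a(l).\qedhere\]
\end{proof}

Part (b) of the next corollary was proved in \cite[Theorem 5]{MS} in the
case where $h$ is the hump.

\begin{corollary}\label{cor:commute}
{\rm (a)} If $a+1$ and $b+1$ are coprime, then every element of $\M_a$
commutes with every element of $\M_b$.

{\rm (b)} For all $h\in\M_1$ and $k,l\in\M$,
\[h\# k=k\# h=h\#\rho(k),\qquad k\# l\# h=l\# k\# h.\]

{\rm (c)} A sum of three or more elements of $\M_n$ is unchanged by even
permutations of the summands. If $n$ is even, it is unchanged by all
permutations.
\end{corollary}
\begin{proof}
Using Theorem~\ref{thm:law}(b) twice, we obtain
\begin{equation}\label{eq:twice}
k\# l=\rho^b(k)\#\rho^a(l)\qquad (k\in\M_a,\ l\in\M_b).
\end{equation}
Hence $l\# k=\rho^{jb}(k)\#\rho^{(j+1)a}(l)$ for every $j$. For (a), choose
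$j$ so that $a+1$ divides $j$ and $b+1$ divides $j+1$.

For (b), Theorem~\ref{thm:law} and Lemma~\ref{lemma:m1} give
$h\# k=k\#\rho^a(h)=k\# h$ and $k\# h=h\#\rho(k)$. It follows that
$l\# k\# h=k\#\rho^a(l)\# h=k\# l\# h$.

For (c), note that $\rho^n=\rho^{-1}$ on $\M_n$. By (\ref{eq:twice}),
applying $\rho$ to two adjacent summands does not change the sum. The same
holds for the first and the third of three consecutive summands:
\[x\# y\# z=x\# z\#\rho^n(y)=\rho(x)\#\rho(z)\#\rho^n(y)
=\rho(x)\# y\#\rho(z).\]
So the effect of applying powers of $\rho$ to the summands depends only on
the parity of the total exponent. An exchange of adjacent summands has the
same effect as applying $\rho^n$ to one of them, and (c) follows.
\end{proof}

\section{The determinant of a Morse knot}
\subsection{Colourings.}
Let $\F=\Z/7$ and $t=2$. The powers of $t$ are $1$, $2$ and $4$. In
particular $-1$ is not among them, and $\F^*/\langle t\rangle=\{\pm 1\}$.

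Let $G$ be the group of a long knot $k$, and let $g\in G$ act on $\F$ as
multiplication by $t^{\lk(g)}$, where $\lk$ is the linking number with $k$.
Set $V(k)=H^1(G;\F)$. The values of a crossed homomorphism on the Wirtinger
generators form a {\em colouring} of a diagram of $k$. This is an
assignment of elements of $\F$ to the arcs such that, on passing under an
arc of colour $y$, the colour $x$ changes to
\begin{equation}\label{eq:colour}
t^{\pm1}x+(1-t^{\pm1})y,
\end{equation}
according to the sign of the crossing. Coboundaries are the constant
colourings. So $V(k)$ is the space of colourings in which the upper end of
the knot has colour $0$.

An isomorphism of knot groups that preserves $\lk$ induces an isomorphism
of these spaces. An inner automorphism acts as multiplication by a power of
$t$.

Suppose that $k$ is a Morse knot with $n$ maxima, drawn in a vertical
plane. Number the maxima along the knot and let $x_i\in V(k)^*$ be the
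colour of the $i$th maximum. Reading the diagram from the top down, we see
that the colour of any other point is a linear combination of the colours
of the maxima above it. Hence the $x_i$ span $V(k)^*$. We call $k$
{\em full} if $\dim V(k)=n$. In this case
\[\omega(k)=x_1\wedge\dots\wedge x_n\]
is a non-zero element of $\Lambda^nV(k)^*$.

\begin{lemma}\label{lemma:omega}
A deformation through Morse knots from a full knot $k$ to $k'$ carries
$\omega(k)$ to $t^j\omega(k')$ for some $j$.
\end{lemma}
\begin{proof}
The numbering of the maxima is preserved. In a generic deformation the
colour of a maximum changes only when that maximum passes under a strand.
(A kink created or removed at a maximum does not affect its colour.)
Suppose the $i$th maximum passes under a strand of colour $y$. This strand
continues above the maximum, so $y$ is a linear combination of the $x_j$
with $j\neq i$. By (\ref{eq:colour}), $\omega$ is multiplied by $t^{\pm1}$.
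\end{proof}

The group of $k\# l$ is the free product of the groups of $k$ and $l$
amalgamated over the meridian of the ends. Restriction to the factors
therefore identifies $V(k\# l)$ with $V(k)\oplus V(l)$. If $k$ and $l$ are
full, then so is their sum, and
\begin{equation}\label{eq:wedge}
\omega(k\# l)=\omega(k)\wedge\omega(l).
\end{equation}

\subsection{Rigid knots.}
A symmetry of a knot may change the sign of $\omega$, so we have to exclude
symmetries. Call a knot {\em rigid} if it is hyperbolic and every
homeomorphism of $S^3$ that preserves the knot and both orientations is
isotopic to the identity through such homeomorphisms.

Let $k$ and $k'$ be full Morse knots isotopic to the same oriented rigid
knot. An isotopy identifies $V(k)$ with $V(k')$, and by rigidity this
identification is unique up to a power of $t$. So the ratio
\[\varepsilon(k,k')=\omega(k')/\omega(k)\in\F^*/\langle t\rangle=\{\pm1\}\]
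is well defined. By Lemma~\ref{lemma:omega} it depends only on the Morse
classes of $k$ and $k'$.

\begin{lemma}\label{lemma:sign}
Let $K_1,\dots,K_r$ be oriented rigid knots that are pairwise distinct as
unoriented knots. Let $k_i$ and $k'_i$ be full Morse knots isotopic to
$K_i$, each with an odd number of maxima. If
\[k_1\#\dots\# k_r=k'_{\sigma(1)}\#\dots\# k'_{\sigma(r)}\]
for a permutation $\sigma$, then
$\prod_i\varepsilon(k_i,k'_i)=\operatorname{sgn}\sigma$.
\end{lemma}
\begin{proof}
We may assume that $r\geqslant 2$. A Morse deformation between the two sums
gives a homeomorphism $f$ of their exteriors that preserves the orientation
and the oriented meridian. The JSJ decomposition of either exterior
consists of the exteriors of the $K_i$ and one Seifert piece fibred by
meridians \cite{Budney}. After an isotopy, $f$ respects these
decompositions. Since the $K_i$ are distinct, $f$ takes the exterior of
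$k_i$ to that of $k'_i$, again preserving the orientation and the oriented
meridian.

Consequently the isomorphism $\bigoplus V(k_i)\cong\bigoplus V(k'_i)$
induced by $f$ respects the summands. On the $i$th summand it agrees, up to
a power of $t$, with the identification used to define
$\varepsilon(k_i,k'_i)$. By Lemma~\ref{lemma:omega} and (\ref{eq:wedge}),
\[\omega(k_1)\wedge\dots\wedge\omega(k_r)=
t^j\,\omega(k'_{\sigma(1)})\wedge\dots\wedge\omega(k'_{\sigma(r)})\]
for some $j$. All the factors have odd degree, so they anticommute.
\end{proof}

\section{Morse knots that do not commute}
\subsection{A supply of full rigid knots.}
\begin{lemma}\label{lemma:exist}
For every odd $n\geqslant 3$ there are infinitely many rigid knots that are
represented by full elements of $\M_n$.
\end{lemma}
\begin{proof}
Consider tangles with two ends at the top and two at the bottom, all
directed downwards. Write $p,q$ for the colours of the top ends and $p',q'$
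for those of the bottom ends, from left to right. Call a tangle
{\em transparent} if every pair $p,q$ extends to exactly one colouring, and
this colouring has $p'=p$ and $q'=q$.

For a single crossing of the appropriate sign we have $q'=p$ and
$p'=tq+(1-t)p$. Therefore
\begin{equation}\label{eq:conserve}
p'+tq'=p+tq
\end{equation}
and $q'-p'=-t(q-p)$. Since $1+t\neq 0$, the equalities (\ref{eq:conserve})
and $q'-p'=q-p$ together imply $p'=p$ and $q'=q$. As $(-t)^6=1$, a vertical
column of six such crossings is transparent.

We also need transparent tangles that join diagonally opposite ends. Start
with one crossing and add $j\geqslant 1$ full twists to its two right-hand
ends, so as to obtain a horizontal row of $2j+1$ crossings. These two ends
are oppositely directed. A full twist conjugates their meridians by a loop
around both of them, so it adds the same non-zero multiple of $q'-q$ to $q$
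and to $q'$. Thus (\ref{eq:conserve}) remains true, and the colourings of
the row satisfy
\[q-p=(t^{-1}+jc)(p'-p)\]
for a constant $c\neq0$. Whenever $t^{-1}+jc\neq 0$, every pair $p,q$
extends to exactly one colouring, and (\ref{eq:conserve}) gives
\[q'-p'=\left(1-\frac{1+t^{-1}}{t^{-1}+jc}\right)(q-p).\]
As $j$ varies modulo $7$, the factor in brackets takes every value except
$1$. Choose the residue of $j$ so that this factor is $t^{-2}$, and attach
a vertical column of two crossings at the bottom. The result $T_j$ is a
transparent rational tangle that joins diagonally opposite ends. Its
fraction has denominator $4j+3$.

Now put $m=n+1$ and draw the trivial link of $m$ components as a pretzel
link with $m$ untwisted columns. Since $m$ is even, we can orient it so that
the two strands of each column are parallel, pointing alternately down and
up. Replace the first column by a column of six crossings. Replace the
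other columns by tangles $T_j$ with distinct values of $j$, turned through
$180^\circ$ in the plane where the strands point up.

These $m-1$ tangles join the $m$ components into one, so we obtain a
Montesinos knot $K$. By transparency its colourings, like those of the
trivial link, form a space of dimension $m$. Hence $\dim V(K)=n$. A
Montesinos knot with $m\geqslant 3$ non-integral tangles has bridge number
$m$ \cite{BZie}. So $K$ has a representative in $\M_n$, and every such
representative is full.

It remains to check rigidity. There are $m\geqslant 4$ tangles, and their
denominators are distinct and at least $6$. Such a Montesinos knot is
hyperbolic \cite{Oertel}. By \cite{BZim}, its group of symmetries preserving
the orientation of $S^3$ maps, with kernel $\Z/2$, onto the group of those
dihedral permutations of the tangles that preserve their fractions modulo
$1$. The latter group is trivial here, so the former has order two.

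One symmetry comes from the half turn about the circle that runs through
all the tangles, which takes each rational tangle to an isotopic one. It
exchanges the upper and the lower arc between two adjacent columns. These
arcs are oppositely directed, so this symmetry reverses the orientation of
$K$. It is therefore the only non-trivial element of the group, and $K$ is
rigid.

Finally, different sets of denominators give different knots, because the
denominators are the orders of the singular fibres in the double branched
cover.
\end{proof}

\subsection{The main theorem.}
\begin{theorem}\label{thm:main}
For all odd $a,b\geqslant 3$ there exist $k\in\M_a$ and $l\in\M_b$ such that

{\rm (a)} $k\# l\neq l\# k$;

{\rm (b)} $\rho(l)\neq l$, so that two different long Morse knots give the
same compact Morse knot;

{\rm (c)} $k\# l$ and $l\# k$ are different even as compact Morse knots.
\end{theorem}
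\begin{proof}
By Lemma~\ref{lemma:exist} we can take $k$ and $l$ to be full and isotopic
to distinct rigid knots. If $k\# l=l\# k$, then Lemma~\ref{lemma:sign}
gives $1=-1$. This proves (a).

Let $l'\in\M_b$ be any Morse knot isotopic to $l$; it is full. For $s=3$ or
$s=5$ choose a full $z\in\M_s$ isotopic to a different rigid knot. By
Theorem~\ref{thm:law} we have $l'\# z=z\#\rho^s(l')$, so
Lemma~\ref{lemma:sign} gives $\varepsilon(l',\rho^s(l'))=-1$. Using this
twice with $s=3$ and once with $s=5$, we find
\[\varepsilon(l,\rho^6(l))=1,\qquad\varepsilon(\rho(l),\rho^6(l))=-1.\]
Hence $\varepsilon(l,\rho(l))=-1$, which proves (b).

The same argument applies to $k$ and to all images of $k$ and $l$ under
powers of $\rho$. If the two sums gave the same compact Morse knot, then
for some $j$ we would have
\[l\# k=\rho^j(k\# l)=\rho^j(k)\#\rho^j(l).\]
Lemma~\ref{lemma:sign} would then give $(-1)^j(-1)^j=-1$. This proves (c).
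\end{proof}

For longer sums whose terms have equal numbers of maxima, the answer is
complete.

\begin{corollary}
Let $r\geqslant 3$. Sums of $r$ elements of $\M_n$ are independent of the
order of the summands if and only if $n=1$ or $n$ is even. For all other
$n$ the $r!$ orderings of a sum give at most two Morse knots, and there are
sums for which they give exactly two.
\end{corollary}
\begin{proof}
The upper bounds are Corollary~\ref{cor:commute}(b) and (c). For odd
$n\geqslant 3$, apply Lemma~\ref{lemma:sign} to $r$ distinct knots from
Lemma~\ref{lemma:exist}.
\end{proof}

\begin{remark}
The two plats in Theorem~\ref{thm:main}(c) are $S(0,1)$ and $S(1,0)$. They
are sums of the same two plats, taken at different points. In any cyclic
branched cover both lift to the connected sum of the same two Heegaard
splittings, and that sum does not depend on a choice of points. So the
method of \cite{Birman} and \cite{Montesinos}, which compares the
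splittings of double branched covers, cannot distinguish them.
\end{remark}

\section{Chord diagrams}
Let $\A{d}{n}$ be the space of Morse chord diagrams with $d$ chords and $n$
maxima. By \cite[Theorem 6]{MS}, the algebra $\A{*}{*}$ is the graded
algebra associated with the filtration of $\R\M$ by the number of double
points.

\begin{theorem}
The map $\rho$ induces a bigraded automorphism of $\A{*}{*}$, and
\[yx=x\,\rho^a(y)\qquad\text{for all } x\in\A{*}{a},\ y\in\A{*}{b}.\]
In particular, $x$ and $y$ commute if $\min(a,b)\leqslant 1$, or if $a+1$
and $b+1$ are coprime.
\end{theorem}
\begin{proof}
Place the $2n+2$ points evenly on an equator of the sphere, so that the
shadows of the standard upper and lower arcs alternate along it. Rotation
through two steps preserves both standard tangles. In the double coset
description of Lemma~\ref{lemma:plats}, the map $\rho$ is induced by
conjugation by this rotation, which is an automorphism of $\p{2n+1}$ modulo
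the full twist.

The Morse knots with $d$ double points span the image of the $d$th power of
the augmentation ideal of this group. Hence $\rho$ preserves the
filtration. The identities of Theorem~\ref{thm:law} and
Corollary~\ref{cor:commute} extend bilinearly and pass to the graded
algebra.
\end{proof}

Thus there are no non-zero commutators with two or three maxima, whatever
the number of chords. A computer search for them would have to begin with
four maxima, or else with the action of $\rho$ on $\A{*}{2}$. We do not know
whether $\rho$ acts non-trivially on $\A{*}{*}$. If it acts trivially, then
by Theorem~\ref{thm:main} real-valued Vassiliev invariants fail to separate
Morse knots. Indeed, an operator of finite order that is the identity on
the graded pieces is the identity on the real-valued invariants of each
order.

\end{document}
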